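\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\halt}{\mathsf{H}}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\chk}{check}

\title{The Limits of Determinacy and Decidability\\ in Games with Partial Observation on Both Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertrand, Genest and Gimbert proved that in a finite stochastic game with signals and a reachability or B\"uchi objective, either player $1$ can win with probability $1$ or player $2$ can win with non-zero probability, and that one can decide which. We prove this alternative for every $G_\delta$ objective, over arbitrary measurable spaces of states and signals, and we show that every other Borel winning condition admits a counterexample. We then show that almost-sure reachability is undecidable when player $1$ cannot randomize, or cannot observe his own actions, which settles an open problem. If player $1$ sees all that player $2$ sees, the problems for pure strategies are decidable: positive reachability is Ackermann-complete and almost-sure reachability is elementary.
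\end{abstract}

\section*{Introduction}

We determine how far two results about stochastic games with partial observation on both sides can be extended. In these games each player acts on the basis of private signals. A strategy wins \emph{almost-surely} if it wins with probability $1$ against every opponent, and \emph{positively} if it wins with non-zero probability against every opponent. Bertrand, Genest and Gimbert~\cite{BGG08} proved that in a finite reachability game, player $1$ wins almost-surely, or player $2$ wins surely, or both win positively. They also decide which case holds in doubly-exponential time. Their players may randomize, and they observe their own actions.

Our first result (Theorem~\ref{th:det}) is that for every $G_\delta$ objective, either player $1$ wins almost-surely or player $2$ wins positively. States and signals range over arbitrary measurable spaces, and player $1$ may have countably many actions. The only finiteness assumption concerns the actions of player $2$, and it cannot be dropped. The range of objectives is exact (Theorem~\ref{th:exact}): a Borel winning condition has this property in all games if and only if it is $G_\delta$. It has the three-way property of~\cite{BGG08} if and only if it is both $G_\delta$ and $F_\sigma$.

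Our second result (Theorem~\ref{th:undec}) is that no algorithm exists once the assumption on strategies is removed. Almost-sure reachability in finite games is undecidable for pure strategies, and for randomized strategies that do not see their own actions. Positive reachability for pure strategies is undecidable even if player $1$ observes the state and player $2$ is blind.

Our third result (Theorem~\ref{th:informed}) is that both problems for pure strategies are decidable when player $1$ observes the actions and the signals of player $2$. Positive winning is then Ackermann-complete, whereas almost-sure winning can be decided in triply-exponential time.

The strongest earlier qualitative determinacy theorem that we know for unrestricted signals is in~\cite{BGG17}. It covers finite games with B\"uchi objectives. That paper also proves 2EXPTIME-completeness (see also~\cite{GS09}) and shows that co-B\"uchi games need not be determined. Theorem~\ref{th:det} goes further already for finite games, since it covers non-regular objectives such as $\limsup$ mean-payoff thresholds. It cannot be deduced from the existence of a value. Values exist for Borel objectives under assumptions on the signals~\cite{Shm11,AL15}, but may fail to exist for $\limsup$ objectives in general~\cite{GRSVZ16}.

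Pure and action-invisible strategies were studied by Chatterjee and Doyen~\cite{CD14a}, who showed that the two almost-sure problems are equivalent. Algorithms are known when player $2$ is the more informed player~\cite{CD14b,CLS18}, and when player $1$ has perfect observation~\cite{CD14a,CD14b}. The general case is left open in~\cite{CLS18}. Theorem~\ref{th:undec} settles it, and shows that ``perfect observation'' must include the opponent's actions, as it does in~\cite{CD14a}. Theorem~\ref{th:informed} disagrees with two memory bounds announced in~\cite{CD14a}, as we explain after its proof. None of our proofs relies on that paper.

\section{Stochastic games with signals}

\subsection{Notations}

A \emph{game} consists of measurable spaces $K$, $C$, $D$ of states and signals, countable sets $I$, $J$ of actions, an initial distribution $\delta$ on $K$, and a transition kernel $p$ from $K\times I\times J$ to $C\times D\times K$. It is \emph{finite} if these five sets are finite. In decision problems, probabilities are rational.

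The state $K_0$ has law $\delta$. At step $n\geq1$, player $1$ (he) picks $I_n\in I$ and player $2$ (she) picks $J_n\in J$. Then $(C_n,D_n,K_n)$ is drawn from $p(\cdot\mid K_{n-1},I_n,J_n)$. The \emph{views} of the players after $n$ steps are
\[
U_n=(I_1,C_1,\dots,I_n,C_n),\qquad V_n=(J_1,D_1,\dots,J_n,D_n).
\]
A player is \emph{blind} if he or she has only one signal.

A \emph{strategy} $\sigma$ of player $1$ is a measurable map from his views to distributions on $I$. Strategies $\tau$ of player $2$ are defined in the same way. A pair of strategies induces a probability measure $\PP^{\sigma,\tau}$ on plays. A strategy is \emph{pure} if its values are Dirac distributions, and \emph{action-invisible} if it depends on the signals only. A pure strategy can recompute its past actions, so we regard it as action-invisible.

\subsection{Almost-sure and positive winning}

An \emph{objective} $W$ is a measurable set of plays, those won by player $1$. Let $\FF_n$ be the $\sigma$-algebra of the first $n$ steps. An objective is \emph{open} if it is a countable union of members of $\bigcup_n\FF_n$. It is $G_\delta$ if it is a countable intersection of open objectives. For countable discrete spaces these are the usual topological notions.

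Reaching a target $T\subseteq K$ is an open objective, and its complement is $G_\delta$. Visiting $T$ infinitely often (B\"uchi) is $G_\delta$. So is $\limsup_n\frac1n\sum_{t\leq n}r(K_t)\geq0$, for any measurable reward $r$.

\begin{definition}
A strategy $\sigma$ wins \emph{almost-surely} if $\PP^{\sigma,\tau}(W)=1$ for all $\tau$, and \emph{positively} if $\PP^{\sigma,\tau}(W)>0$ for all $\tau$. For player $2$, exchange the roles and complement $W$. The game is \emph{qualitatively determined} if player $1$ has an almost-surely winning strategy or player $2$ has a positively winning one.
\end{definition}

In a finite game a player can make all random choices in advance. To check that a strategy wins almost-surely or positively, it is therefore enough to consider pure opponents.

\section{Winning with cautious strategies}

In this section $J$ is finite. The proof in~\cite{BGG08} keeps player $1$ inside a set of good beliefs and restarts his strategy from time to time. We keep this plan, but we obtain the good set from an extremal argument which needs neither beliefs nor finiteness of the game.

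\subsection{Densities of strategies}

Fix a distribution $u$ on $I$ with full support. Let $\QQ$ be the law of the play when, at every step, player $1$ draws his action from $u$ and player $2$ draws hers uniformly. Put
\[
x_n^\sigma=\prod_{t=1}^n\frac{\sigma(U_{t-1})(I_t)}{u(I_t)},\qquad
y_n^\tau=\prod_{t=1}^n|J|\,\tau(V_{t-1})(J_t).
\]
This is a version of the sequence form of strategies~\cite{vS96}. By induction on $n$,
\begin{equation}\label{eq:density}
\PP^{\sigma,\tau}(E)=\EE_\QQ[x_n^\sigma\,y_n^\tau\,\one_E]\qquad\text{for }E\in\FF_n .
\end{equation}

\begin{proposition}\label{pr:mix}
Let $(\sigma_l)_{l\geq1}$ be finitely or countably many strategies, with positive weights $\lambda_l$ of sum $1$. There is a strategy $\sigma$, their \emph{mixture}, such that $x_n^\sigma=\sum_l\lambda_lx_n^{\sigma_l}$ for all $n$ and $\PP^{\sigma,\tau}=\sum_l\lambda_l\PP^{\sigma_l,\tau}$ for all $\tau$. If the $\sigma_l$ agree during the first $m$ steps, then $\sigma$ agrees with them during these steps. The same holds for player $2$.
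\end{proposition}

\begin{proof}
Let $r_l(h)$ be the product of the probabilities that $\sigma_l$ gives to the actions recorded in the view $h$. Set
\[
\sigma(h)=\frac{\sum_l\lambda_lr_l(h)\sigma_l(h)}{\sum_l\lambda_lr_l(h)},
\]
and $\sigma(h)=\sigma_1(h)$ if the denominator vanishes. By induction the corresponding product for $\sigma$ is $\sum_l\lambda_lr_l(h)$. The rest follows from~\eqref{eq:density}.
\end{proof}

The next proposition is a classical minimax argument~\cite{Fan53}.

\begin{proposition}\label{pr:minimax}
Let $\Str$ be a set of strategies of player $1$ closed under finite mixtures, let $O$ be open, and let $\varepsilon>0$. Assume that for every $\tau$ some $\sigma\in\Str$ satisfies $\PP^{\sigma,\tau}(O)=1$. Then there are $\sigma\in\Str$, $m\in\NN$ and $E\in\FF_m$ such that $E\subseteq O$ and $\PP^{\sigma,\tau}(E)>1-\varepsilon$ for all $\tau$.
\end{proposition}

\begin{proof}
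Let $Y$ be the set of sequences $(y_n)_{n\geq0}$ in $L^\infty(\QQ)$ such that $y_0=1$ and, for $n\geq1$,
\[
0\leq y_n\leq|J|^n,\qquad \EE_\QQ[y_n\mid V_{n-1},J_n]=y_n,\qquad \EE_\QQ[y_n\mid V_{n-1}]=y_{n-1}.
\]
Conditional expectations are weak-$*$ continuous. By the theorems of Banach--Alaoglu and Tychonoff, the convex set $Y$ is therefore compact for the product of the weak-$*$ topologies.

Every $y^\tau$ belongs to $Y$. Conversely, let $y\in Y$ and write $y_n=\varphi_n(V_{n-1},J_n)$ with $\varphi_n\geq0$ measurable. Under $\QQ$, the action $J_n$ is uniform and independent of $V_{n-1}$, so $y_{n-1}=|J|^{-1}\sum_j\varphi_n(V_{n-1},j)$ almost surely. For a view $h$ of length $n-1$, let $\tau(h)$ be proportional to $\varphi_n(h,\cdot)$, and uniform if this function is zero. Induction on $n$ gives $y^\tau_n=y_n$ almost surely.

Write $O$ as an increasing union of events $E_m\in\FF_m$, and put $g_{\sigma,m}(y)=\EE_\QQ[x_m^\sigma y_m\one_{E_m}]$. This function on $Y$ is affine, and it is continuous because $x_m^\sigma$ is integrable. By~\eqref{eq:density} it is non-decreasing in $m$, and the open sets $\{g_{\sigma,m}>1-\varepsilon\}$ with $\sigma\in\Str$ and $m\in\NN$ cover $Y$. Extract a finite subcover, given by $\sigma_1,\dots,\sigma_q$ and a common $m$.

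The image of $Y$ under $(g_{\sigma_1,m},\dots,g_{\sigma_q,m})$ is compact, convex and disjoint from $(-\infty,1-\varepsilon]^q$. A separating hyperplane gives weights $\lambda_l\geq0$ of sum $1$ such that $\sum_l\lambda_lg_{\sigma_l,m}>1-\varepsilon$ on $Y$. Take the corresponding mixture and $E=E_m$.
\end{proof}

\subsection{Cautious strategies}

If player $2$ cannot win positively, each of her strategies has a reply that wins with probability $1$. We show that player $1$ can postpone the choice of this reply for as long as he likes.

\begin{proposition}\label{pr:cautious}
Let $W$ be any objective for which player $2$ has no positively winning strategy. There is a non-empty set of strategies of player $1$, called \emph{cautious}, which is closed under mixtures and has the following property. For every cautious $\sigma$, every $m$ and every $\tau$, some cautious $\sigma'$ agrees with $\sigma$ during the first $m$ steps and satisfies $\PP^{\sigma',\tau}(W)=1$.
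\end{proposition}

\begin{proof}
The set $A(\tau)=\{\sigma\mid\PP^{\sigma,\tau}(W)=1\}$ is non-empty and closed under mixtures. If $\tau$ is a mixture of strategies $\tau_l$, then $A(\tau)=\bigcap_lA(\tau_l)$. Define
\[
s(\sigma)=\sum_{n\geq0}2^{-n}\,\QQ(x_n^\sigma>0),\qquad b(\tau)=\sup_{\sigma\in A(\tau)}s(\sigma),\qquad\beta=\inf_\tau b(\tau).
\]
The event $\{x_n^\sigma>0\}$ of a mixture is the union of those of its components. Hence each supremum is attained, by mixing a maximizing sequence. The infimum is attained too, by a mixture $\tau^*$ of a minimizing sequence. Fix $\sigma^*\in A(\tau^*)$ with $s(\sigma^*)=\beta$. Call $\sigma$ cautious if
\[
\QQ(x_n^\sigma>0\text{ and }x_n^{\sigma^*}=0)=0\quad\text{for all }n.
\]
Mixtures of cautious strategies are cautious. Every member of $A(\tau^*)$ is cautious, since otherwise its mixture with $\sigma^*$ would be a member of $A(\tau^*)$ with $s>\beta$.

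Now let $\sigma$, $m$, $\tau$ be as in the statement. Let $\bar\tau$ be a mixture of $\tau$ and $\tau^*$. Choose $\bar\sigma\in A(\bar\tau)=A(\tau)\cap A(\tau^*)$ with $s(\bar\sigma)=b(\bar\tau)\geq\beta$. Then $\bar\sigma$ is cautious and $s(\bar\sigma)\geq s(\sigma^*)$. So for every $n$, the events $\{x_n^{\bar\sigma}>0\}$ and $\{x_n^{\sigma^*}>0\}$ coincide up to a $\QQ$-null set.

Let $\sigma'$ follow $\sigma$ during the first $m$ steps and $\bar\sigma$ afterwards. Put $Z=x_m^\sigma/x_m^{\bar\sigma}$ where the denominator is positive, and $Z=0$ elsewhere. As $\sigma$ is cautious, $x_m^\sigma=Zx_m^{\bar\sigma}$ holds $\QQ$-almost surely. Multiplying by the factors of the later steps gives
\[
x_n^{\sigma'}=Z\,x_n^{\bar\sigma}\qquad\QQ\text{-almost surely, for all }n\geq m.
\]
Thus $\sigma'$ is cautious. By~\eqref{eq:density}, $\PP^{\sigma',\tau}$ has density $Z$ with respect to $\PP^{\bar\sigma,\tau}$ on every $\FF_n$ with $n\geq m$, hence on all events. Since $\bar\sigma\in A(\tau)$, we get $\sigma'\in A(\tau)$.
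\end{proof}

\section{Determinacy results}

\begin{theorem}[Determinacy]\label{th:det}
If $J$ is finite and $W$ is $G_\delta$, then either player $1$ wins almost-surely or player $2$ wins positively.

If in addition $I$ is finite and the complement of $W$ is $G_\delta$, then player $1$ wins almost-surely, or player $2$ wins almost-surely, or both win positively.
\end{theorem}

In a finite game, avoiding a target almost surely is the same as avoiding it surely. So the second statement contains the determinacy theorem of~\cite{BGG08}.

\begin{proof}[Proof of Theorem~\ref{th:det}]
Assume that player $2$ does not win positively. Finite intersections of open objectives are open, so $W$ is a decreasing intersection of open objectives $O_1,O_2,\dots$ Let $\sigma_0$ be cautious and $m_0=0$.

Given a cautious $\sigma_{n-1}$ and $m_{n-1}$, let $\Str$ be the set of cautious strategies that agree with $\sigma_{n-1}$ during the first $m_{n-1}$ steps. By Propositions~\ref{pr:mix} and~\ref{pr:cautious}, we may apply Proposition~\ref{pr:minimax} to $\Str$ and $O_n$. We obtain $\sigma_n\in\Str$, $m_n>m_{n-1}$ and $E_n\in\FF_{m_n}$ such that $E_n\subseteq O_n$ and $\PP^{\sigma_n,\tau}(E_n)>1-2^{-n}$ for all $\tau$.

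Let $\sigma$ be the strategy that, for every $n$, agrees with $\sigma_n$ during the first $m_n$ steps. For every $\tau$ and $n$,
\[
\PP^{\sigma,\tau}(O_n)\geq\PP^{\sigma,\tau}(E_n)=\PP^{\sigma_n,\tau}(E_n)>1-2^{-n}.
\]
Hence $\PP^{\sigma,\tau}(W)=1$. For the second statement, apply the first to each player.
\end{proof}

The set $J$ has to be finite, even for reachability. Take $I=J=\NN$ and two blind players, and let the target be reached as soon as $I_n>J_n$. Against a given $\sigma$, player $2$ picks $j_n$ such that $I_n>j_n$ has probability at most $2^{-n-1}$. She then avoids the target with probability at least $1/2$. Against a given $\tau$, player $1$ picks $i_n$ such that $J_n\geq i_n$ has probability at most $2^{-n}$. He then wins with probability $1$.

We now show that the class of objectives cannot be enlarged. Let $\Gamma$ be a finite set of colours and $W\subseteq\Gamma^\omega$. A \emph{$W$-game} is a game with a measurable colouring $\chi:K\to\Gamma$, in which player $1$ wins when $\chi(K_0)\chi(K_1)\cdots\in W$.

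\begin{theorem}[The exact range]\label{th:exact}
Let $W\subseteq\Gamma^\omega$ be Borel.
\begin{enumerate}
\item All $W$-games with finite action sets are qualitatively determined if and only if $W$ is $G_\delta$. They all satisfy the three-way alternative of Theorem~\ref{th:det} if and only if $W$ is both $G_\delta$ and $F_\sigma$.
\item If $W$ is $\omega$-regular, the following are equivalent: $W$ is $G_\delta$; all finite $W$-games are qualitatively determined; it is decidable whether player $1$ wins a given finite $W$-game almost-surely.
\end{enumerate}
\end{theorem}

The proof transfers one counterexample to every condition that is not $G_\delta$. Such a counterexample appears in~\cite{BGG17}. For completeness we give one modelled on it.

\begin{proposition}\label{pr:cobuchi}
Some finite game with a co-B\"uchi objective is not qualitatively determined.
\end{proposition}

\begin{proof}
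The states are $a$ (initial), $b$ and a sink. Player $1$ observes the state, and wins if $a$ is visited finitely often. Player $2$ is blind, and either \emph{waits} or \emph{calls}. A call sends $a$ to the sink and $b$ to $a$. When she waits the state is unchanged, except that in $a$ player $1$ may choose to move to $b$.

Suppose that $\sigma$ wins almost-surely. We choose times $n_1<n_2<\cdots$, and we let $E_r$ be the event that the state is $b$ just before each of the steps $n_1,\dots,n_r$. Suppose player $2$ calls at these $r$ steps only. On $E_r$ the play is then in $a$ after the last call (or at the start, if $r=0$). Since $\sigma$ wins almost-surely, it almost surely moves to $b$ and stays there. So $n_{r+1}$ can be chosen such that $\PP(E_{r+1})\geq\PP(E_r)-2^{-r-2}$. If she calls at all the steps $n_r$, she wins with probability at least $1/2$, a contradiction.

Now fix $\tau$, and let $R_r\leq\infty$ be the time of the $r$-th call. Its law does not depend on $\sigma$. Choose $N_r$ with $\PP(N_r<R_r<\infty)\leq2^{-r}$. During his $r$-th stay in $a$, player $1$ moves to $b$ at the first step numbered at least $N_r$. Every stay is finite, and an $(r+1)$-th stay requires $N_r<R_r<\infty$. So he wins with probability $1$ against $\tau$.
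\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
If $W$ is $G_\delta$, determinacy follows from Theorem~\ref{th:det}. If $W$ is also $\omega$-regular, a deterministic B\"uchi automaton recognizes it~\cite{Lan69}. The product with this automaton turns a finite $W$-game into a finite B\"uchi game, where almost-sure winning is decidable~\cite{BGG17}.

Assume that $W$ is not $G_\delta$. We use Wadge's game, a game of perfect information. In turn $n$ the first player writes a bit $a_n$ and the second answers with a colour $\gamma_n$. The second player wins if
\begin{equation}\label{eq:wadge}
(a_n)\text{ contains finitely many }1\text{'s}\iff(\gamma_n)\in W.
\end{equation}
This Borel game is determined~\cite{Mar75}. A winning strategy of the first player would make $W$ a continuous preimage of the $G_\delta$ set of sequences with infinitely many $1$'s. So the second player wins. In other words, some letter-to-letter transducer with countably many states guarantees~\eqref{eq:wadge}. If $W$ is $\omega$-regular, the transducer can be taken finite~\cite{BL69}.

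Given a finite co-B\"uchi game, take its product with this transducer, whose input is $1$ exactly in the states to be avoided. Keep the signals, and colour each state with the last output. This is a $W$-game with the same strategies and the same winning probabilities. It is finite if $W$ is $\omega$-regular. Proposition~\ref{pr:cobuchi} now gives the failure of determinacy.

For undecidability, start from a probabilistic B\"uchi automaton. Let a blind player $2$ choose the letters, while player $1$ has a single action and wins on rejecting runs. He fails to win almost-surely exactly when some word is accepted with positive probability. This is undecidable~\cite{BBG08}.

Finally, the three-way alternative is equivalent to qualitative determinacy of the game together with that of the game where the players are exchanged and $W$ is complemented.
\end{proof}

\section{Decidability results}

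From now on games are finite, and the objective is to reach a set $T$ of absorbing states.

\subsection{Pure and action-invisible strategies}

\begin{theorem}[Undecidability]\label{th:undec}
It is undecidable whether player $1$ has
\begin{enumerate}
\item a pure almost-surely winning strategy, even if he observes the state;
\item a pure positively winning strategy, even if he observes the state and player $2$ is blind;
\item an action-invisible almost-surely winning strategy.
\end{enumerate}
\end{theorem}

A pure strategy of player $1$ will describe the computation of a Turing machine, with one tape cell for each sequence of observations. Player $2$ can predict this strategy, and she avoids the target by pointing at a mistake. Chance tests only a third of her claim, but to be safe she has to be right about all of it. Checking a computation by comparing strategies on shifted inputs goes back to the undecidability of team games~\cite{PR79,PR90}. Here the comparison is carried out by the adversary.

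\paragraph{Rows and windows.}
Let $M$ be a deterministic Turing machine, started on a blank one-way infinite tape. We write configurations as \emph{rows}, that is, sequences over a finite alphabet $\Lambda$ indexed by \emph{columns} $z\geq1$. Column $1$ holds a marker $\#$, which occurs nowhere else and is never visited. The head starts in column $2$. The letter under the head carries the control state, and it is \emph{live} if this state is not halting.

Number the successive rows $r_3,r_4,\dots$, so that $r_n(z)$ is blank for $z\geq n$. There is a map $f:\Lambda^3\to\Lambda$ such that $r_{n+1}(z)=f(r_n(z-1),r_n(z),r_n(z+1))$ whenever $z\geq2$ and $r_n$ has a live letter. If $M$ halts, with last row $r_{N-1}$, we add a row $r_N$ filled with a new letter $\halt$.

A \emph{window} is a tuple $(a_0,a_1,a_2;b_0,b_1,b_2)\in\Lambda^3\times(\Lambda\cup\{\halt\})^3$. It is \emph{legal} if one of the following holds:
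\begin{enumerate}
\item[(L1)] no $b_s$ is $\halt$, $b_1=f(a_0,a_1,a_2)$, and $a_0=\#$ implies $b_0=\#$;
\item[(L2)] every $b_s$ is $\halt$, and no $a_s$ is live.
\end{enumerate}
The window \emph{at $m$} of two rows $(r,r')$ is given by $a_s=r(m+s)$ and $b_s=r'(m+s)$. All windows of $(r_{n-1},r_n)$ are legal. Conversely,
\begin{equation}\label{eq:window}
\text{if $r_{n-1}$ has a live letter and all windows of $(r_{n-1},r')$ are legal, then }r'=r_n.
\end{equation}
Indeed, overlapping legal windows are of the same kind, and a window containing the live letter is of kind (L1).

\paragraph{The game $G_M$.}
The actions of player $1$ are the letters of $\Lambda\cup\{\halt\}$. The actions of player $2$ are the bits $0$, $1$ and the \emph{claims} $(\rho,w)$, where $\rho$ is a residue modulo $3$ and $w$ is an illegal window.

The game is played in rounds. At the start of a round, chance draws a \emph{branch} $e\in\{0,1,2,*\}$ uniformly. The following steps of the round are numbered $n=1,2,\dots$ The state records $e$, $n\bmod3$ and $\min(n,4)$. During steps $1$, $2$, $3$, the action of player $1$ is ignored and a claim counts as the bit $0$.

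In a branch $e\in\{0,1,2\}$, the state also records a flag and a letter, and nothing else. The flag is raised at the first step $z\equiv e\pmod3$ at which player $2$ plays $1$. At step $3$ the letter is set to $r_3(1)$ or $r_3(2)$ if the flag was raised at step $1$ or $2$ respectively, and to blank otherwise. At a step $n\geq4$, let $a$ be the recorded letter and $b$ the action of player $1$.
\begin{itemize}
\item If player $2$ plays a bit, the play goes to the target if $b=\halt$. Otherwise $b$ becomes the recorded letter.
\item If she claims $(\rho,(a_0,a_1,a_2;b_0,b_1,b_2))$, let $s\in\{0,1,2\}$ satisfy $\rho+s\equiv e$. The play goes to the target if $(a,b)\neq(a_s,b_s)$. Otherwise the round ends.
\end{itemize}

In the branch $*$, the state records whether player $2$ has played $1$ and, if so, the residue of the first step $m$ at which she did. She \emph{cheats} if after step $m$ she plays $0$, or a claim with $\rho\not\equiv m$. Cheating leads to the target. Any other claim ends the round, and any other bit ends it with probability $1/2$.

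The signal of player $1$ is the new state. Player $2$ is told $e$ when a round ends, and she receives a constant signal at all other times.

\begin{proposition}\label{pr:gap}
If $M$ halts, player $1$ has a pure almost-surely winning strategy in $G_M$, with finite memory. Otherwise, for every pure $\sigma$ there is a pure $\tau$ such that the target is reached with probability $0$.
\end{proposition}

\begin{proof}
Suppose that $M$ halts. At step $n\in\{4,\dots,N\}$ of a branch $e\neq*$, player $1$ plays $r_n(z)$ if the flag was raised at step $z<n$. If the flag is still down, he plays the common value of the $r_n(z)$ for $z\geq n$. He plays $\halt$ at step $N$, so almost surely every round ends or reaches the target.

Fix a pure $\tau$ and a history at the start of a round. Player $2$ learns nothing during the round, so she follows the same sequence of actions in all branches for as long as the round lasts. Cut this sequence at her first claim or at step $N$, whichever comes first, and call this step $n$. If she cheats by step $n$, the branch $*$ gives the target probability at least $2^{-N}/4$.

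Otherwise there is $m\geq1$ such that her bits are $0$ before step $m$ and $1$ from step $m$ on, and her claim, if any, has $\rho\equiv m$. (If she plays no $1$, take $m>n$ with the right residue.) In the branch $e\equiv m+s$, where $s\in\{0,1,2\}$, player $1$ then writes column $m+s$ of the successive rows. If there is no claim, he reaches the target at step $N$. If there is one, the pairs $(a,b)$ tested in the three branches form the window at $m$ of $(r_{n-1},r_n)$. This window is legal and the claimed one is not, so they differ in some branch. In all cases the round reaches the target with probability at least $2^{-N}/4$. Hence player $1$ wins almost-surely.

Suppose now that $M$ does not halt, and fix a pure $\sigma$. From $\sigma$, her own actions, and the branches and lengths of the past rounds, player $2$ can compute the view of player $1$ at the start of each round. Given this view, define $t_n(z)$ for $n\geq4$ and $z\geq1$ as follows. It is the action of $\sigma$ at step $n$ of the branch $z\bmod3$, when no claim has been made and the flag was raised at step $z$ (or is still down, if $z\geq n$). The states in this branch record nothing else about her bits. So $t_n$ is well defined as long as the earlier rows contain no $\halt$.

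If $t_n=r_n$ for all $n$, she always plays $0$. Player $1$ then never plays $\halt$ in a branch $e\neq *$, and she does not cheat. Otherwise let $n$ be least with $t_n\neq r_n$. By~\eqref{eq:window}, the window $w$ of $(r_{n-1},t_n)$ at some $m$ is illegal. Up to step $n-1$ she plays $0$ before step $m$ and $1$ from step $m$ on. At step $n$ she claims $(m\bmod3,w)$. She does not cheat, and in the other three branches no $\halt$ is played before step $n$ and her claim is confirmed. So no round reaches the target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
Item 1 follows from Proposition~\ref{pr:gap}. For item 2, send the play to a non-target sink at the end of the first round and remove the signals of player $2$. The same proof applies.

For item 3 we force player $1$ to be deterministic, an idea from~\cite{CD14a}. Split every step of $G_M$ into two halves. In the first half the state stores the action of player $1$, the action of player $2$ is ignored, and both signals are constant. In the second half the play goes to a non-target sink unless he repeats his action. If he does, the step of $G_M$ is performed, with its signals. When $M$ halts, his pure strategy still wins almost-surely.

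Suppose that $M$ does not halt, and let $\sigma$ be action-invisible. After a sequence $h$ of signals of $G_M$, it draws the actions of the two halves independently, from distributions $\alpha_h$ and $\alpha'_h$. Let $\hat\sigma(h)$ be an action in the support of $\alpha_h$, and let $\tau$ be the reply to $\hat\sigma$ given by Proposition~\ref{pr:gap}. Suppose $\alpha_h$ and $\alpha_h'$ are the same Dirac distribution for every $h$ that has positive probability under $(\hat\sigma,\tau)$. Then $\sigma$ behaves like $\hat\sigma$ against $\tau$, and never reaches the target. Otherwise, take a shortest such $h$ for which this fails. It has positive probability under $(\sigma,\tau)$, the target has not been reached, and the two draws differ with positive probability. In neither case does $\sigma$ win almost-surely.
\end{proof}

\subsection{When player $1$ is more informed}

The reduction hides the actions of player $2$. We say that player $1$ is \emph{more informed} if there is a map $g:C\to J\times D$ such that $p(c,d,l\mid k,i,j)>0$ implies $g(c)=(j,d)$. Ackermann-completeness is meant in the sense of~\cite{Sch16}.

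\begin{theorem}[Deciding pure winning for a more informed player]\label{th:informed}
Consider finite reachability games in which player $1$ is more informed.
\begin{enumerate}
\item The existence of a pure positively winning strategy for him is Ackermann-complete. Hardness holds even if he also observes the state and player $2$ is blind.
\item The existence of a pure almost-surely winning strategy for him is decidable in triply-exponential time.
\end{enumerate}
\end{theorem}

We count the views of player $1$ that player $2$ considers possible. This counting, and the use of many views to imitate randomization, come from~\cite{CD14a}. Deriving almost-sure winning from positive winning by a fixed point follows~\cite{CLS18}.

For $B\subseteq K$ and $g(c)=(j,d)$, let
\[
\post(B,i,c)=\{l\mid\exists k\in B,\ p(c,d,l\mid k,i,j)>0\}.
\]
Iterating $\post$ along a view gives the \emph{belief from $B$}. Let $\RR$ be a family of non-empty subsets of $K$. An action $i$ is \emph{$\RR$-safe at $B$} if $\post(B,i,c)\in\RR\cup\{\emptyset\}$ for all $c$. A pure strategy is \emph{$\RR$-safe from $B$} if it plays an action that is $\RR$-safe at the current belief from $B$, whenever this belief is non-empty.

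\begin{definition}[Token game]
Assume that every member of $\RR$ has an $\RR$-safe action. Let $\Theta$ be the set of \emph{types} $(A,B)$ with $\emptyset\neq A\subseteq B\in\RR$. A position is a finite multiset of types, whose elements are called \emph{tokens}.

In each turn, player $1$ gives every token $(A,B)$ an action that is $\RR$-safe at $B$. Then player $2$ chooses $j$, and then player $1$ chooses $d$. A token $(A,B)$ with action $i$ is replaced by one token $(\post(A,i,c),\post(B,i,c))$ for each $c\in g^{-1}(j,d)$ such that $\post(A,i,c)\neq\emptyset$. Player $1$ wins if a \emph{winning token} appears, that is, one with $A\cap T\neq\emptyset$.
\end{definition}

\begin{proposition}\label{pr:token}
Player $1$ wins the token game from the single token $(A,B)$ if and only if some pure strategy is $\RR$-safe from $B$ and wins positively from the distributions with support $A$. If he wins within $N$ turns, this strategy can be chosen to reach $T$ with positive probability within $N$ steps against every pure $\tau$.
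\end{proposition}

\begin{proof}
Label each token with the sequence of signals that created it. Its type is then the pair of beliefs from $A$ and from $B$. A pure strategy $\sigma$ that is $\RR$-safe from $B$ gives an action to each label. What remains is a \emph{residual} game of perfect information, in which player $2$ chooses the $j$'s and player $1$ chooses the $d$'s. Her strategies in this game are her pure strategies $\tau$ in the original one. Under $(\sigma,\tau)$, the target has positive probability after $n$ steps exactly when some choice of $d_1,\dots,d_n$ produces a winning token. Reachability games of perfect information are determined. So $\sigma$ wins positively if and only if player $1$ wins its residual game, in which case he wins the token game.

Conversely, fix a winning strategy in the token game. A label determines, through $g$, all the $j$'s and $d$'s chosen so far, hence the whole course of the token game. So the action given to a token is a function of its label. Complete this function with $\RR$-safe actions to obtain $\sigma$. Player $1$ wins the residual game of $\sigma$, in the same number of turns.
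\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:informed}]
\emph{Item 1, upper bound.}
Let $\RR$ contain all non-empty sets, so that every action is safe. Let $X_n\subseteq\NN^\Theta$ be the set of positions won within $n$ turns. It is upward closed. By K\H{o}nig's lemma, every winning position lies in some $X_n$.

Each member of $X_n$ contains a member of $X_n$ with at most $|J|^n$ tokens. For $n=0$, keep one winning token. For the inductive step, fix a winning assignment of actions. For each $j$, keep only the parents of the at most $|J|^{n-1}$ tokens needed after the winning answer $d$.

The chain $X_0\subseteq X_1\subseteq\cdots$ is constant from its first repetition on. Until then we can pick $\mu_n\in X_n\setminus X_{n-1}$ with at most $|J|^n$ tokens, and $\mu_n\not\leq\mu_{n'}$ whenever $n<n'$. By~\cite{FFSS11}, the length of such a sequence in $\NN^\Theta$ is at most the Ackermann function of a primitive recursive function of $|\Theta|$ and $|J|$. We explore the token game to this depth and apply Proposition~\ref{pr:token}.

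\medskip\noindent\emph{Item 1, lower bound.}
Consider a machine with finite control and with counters that are initially zero. Each transition increments, decrements or resets one counter, and a decrement is blocked at zero. Reachability of a control state $q_f$ is Ackermann-hard~\cite{Sch10}. We may assume that every control state has an outgoing transition.

The states of our game are the control states, the counters and a sink. The play starts in the initial control state, and the target is $q_f$. In a control state, player $1$ chooses an outgoing transition. In a counter, he chooses whether to \emph{pay}. The actions of player $2$ are the transitions $t$, and $\chk(t)$ for each decrement $t$. She is blind, and he observes her action and the state.
\begin{itemize}
\item In a control state other than $q_f$, suppose he chooses a transition $t$ leading to $q'$. If she plays $t$, the next state is $q'$, except that when $t$ increments $x$ it is $q'$ or $x$ with equal probability. If she plays $\chk(t)$, it is the sink. Any other action leads to the target.
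\item In a counter $x$, the action $\chk(t)$ leads to the target if $t$ decrements $x$ and he pays, and to the sink otherwise. The action $t$ leads to the sink if $t$ resets $x$, or if $t$ decrements $x$ and he pays. Otherwise it leaves the state unchanged.
\end{itemize}

Let $t_1\cdots t_m$ be a run to $q_f$. Match its decrements injectively with earlier increments of the same counter, with no reset of that counter in between. In control states, player $1$ follows the run. If he enters a counter at some step, he pays exactly at the step matched with it, if there is one. If player $2$ plays $t_1\cdots t_m$, then $q_f$ has positive probability. If she first deviates at step $n$ with $\chk(t_n)$, the play that entered the counter at the matched increment reaches the target. Any other first deviation sends the play that stayed in control states to the target. So he wins positively.

Suppose that $q_f$ is unreachable, and fix a pure $\sigma$. Player $2$ builds her sequence of actions while keeping the following invariant. The sequence is a run of the machine. Among the finite plays consistent with it and with $\sigma$, exactly one is in a control state, namely the last state of the run. The number of those in a counter $x$ is at most the value of $x$, and all others are in the sink.

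Let $t$ be the transition that $\sigma$ chooses in the control state. If $t$ decrements $x$ and no play in $x$ pays, she plays $\chk(t)$, and all plays go to the sink. Otherwise $t$ is enabled. She plays it, and the invariant is preserved. The target is never reached.

\medskip\noindent\emph{Item 2, characterization.}
Call $B\in\RR$ \emph{$\RR$-good} if, for every $k\in B$, some pure strategy $\sigma_{k,B}$ is $\RR$-safe from $B$ and wins positively from $k$. This property is monotone in $\RR$. So there is a greatest family $\RR_\infty$ whose members are all $\RR_\infty$-good. We claim that player $1$ has a pure almost-surely winning strategy if and only if the support of $\delta$ is in $\RR_\infty$.

Let $\mathcal W$ be the family of non-empty sets $B$ such that a single pure strategy wins almost-surely from every state of $B$. Suppose such a strategy starts with $i$. Its continuation after a signal $c$ wins almost-surely from every $l\in\post(B,i,c)$. Otherwise player $2$ would play the action in $g(c)$, followed by a strategy that spoils the continuation from $l$. Hence the strategy is $\mathcal W$-safe from $B$, and $\mathcal W\subseteq\RR_\infty$.

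Conversely, let $B=\{k_1,\dots,k_q\}\in\RR_\infty$. By Proposition~\ref{pr:token} and K\H{o}nig's lemma, we may choose all the strategies $\sigma_{k,B'}$ for $\RR_\infty$ with a common horizon $N$. Player $1$ plays $q$ phases of $N$ steps. At the start of phase $s$, let $B'$ and $A'$ be his beliefs from $B$ and from $\{k_s\}$. He picks $k\in A'$, or any $k\in B'$ if $A'$ is empty, and follows $\sigma_{k,B'}$ during the phase. His belief from $B$ stays in $\RR_\infty$.

Suppose the play starts in $k_s$, and fix a pure $\tau$. Take any view of player $1$ that has positive probability at the start of phase $s$. It determines the view of player $2$, so every state of $A'$ has positive probability together with it, including the chosen $k$. Hence some play consistent with both strategies reaches $T$ within $qN$ steps. Its probability is at least $p_{\min}^{|K|N}$, where $p_{\min}$ is the least positive transition probability. Player $1$ then repeats the whole procedure from his new belief, which contains the actual state, and so on. This wins almost-surely, and the claim is proved.

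\medskip\noindent\emph{Item 2, algorithm.}
Start with the family $\RR$ of all non-empty sets. We repeatedly remove a set that is not $\RR$-good, which preserves $\RR\supseteq\RR_\infty$. There are at most $2^{|K|}$ removals, and each is found as follows.

First, remove $B$ if it has no $\RR$-safe action. If there is no such $B$, consider the game on pairs $(k,B)$ with $k\in B\in\RR$, in which player $1$ draws uniformly among the $\RR$-safe actions at his belief $B$. As in~\cite{BGG08}, the beliefs of player $2$ about these pairs form a safety game of perfect information, with at most $L=2^{|K|2^{|K|}}$ positions. Solve it. If she can surely avoid $T$ from some $(k,B)$, then $B$ is not $\RR$-good, and we remove it.

In the remaining case, from every $(k,B)$ and against every pure $\tau$, some play of length at most $L$ reaches $T$ using only $\RR$-safe actions. It follows that \emph{every position with at least $|I|^L$ tokens of one type $(A,B)$ is winning in the token game}. To see this, fix $k\in A$ and distribute all the words of $I^L$ among these tokens. A token and its descendants play the successive letters of their word whenever these are safe, and any safe action otherwise. For every strategy of player $2$ in the residual game, take a play from $(k,B)$ to $T$ as above. A token whose word begins with the actions of this play has a winning descendant, for a suitable choice of the $d$'s. By determinacy, player $1$ wins the residual game.

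At most $|I|^{L|\Theta|}$ other positions remain. So the token game is a finite reachability game of triply-exponential size, and we solve it. By Proposition~\ref{pr:token}, $B$ is $\RR$-good exactly when all the tokens $(\{k\},B)$ with $k\in B$ are won by player $1$ as one-token positions. If every $B\in\RR$ passes this test, then $\RR=\RR_\infty$.
\end{proof}

For a player $1$ with perfect observation, \cite{CD14a} announces that memory of non-elementary size, described there as a tower of exponentials, is necessary and sufficient for both positive and almost-sure winning with pure strategies. Theorem~\ref{th:informed} separates the two cases.

For positive winning, no primitive recursive bound on memory exists. Otherwise, testing all strategies within the bound would contradict Ackermann-hardness. For almost-sure winning, the horizon $N$ in the proof is triply exponential, so elementary memory is enough. The reason is that the reduction in item 1 discards tokens into a losing sink. An almost-surely winning strategy can never do this, and any large enough collection of its tokens already wins.

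\section*{Conclusion}

Qualitative determinacy of games with signals depends neither on beliefs nor on the finiteness of the state space. When player $2$ has finitely many actions it holds for all $G_\delta$ conditions, and no other Borel condition guarantees it. Decidability is more fragile. It is lost, already for reachability, if player $1$ cannot randomize or cannot observe his own actions. For pure strategies it returns when one player is more informed than the other.

We leave two questions open. We have no matching lower bound for the triply-exponential algorithm of Theorem~\ref{th:informed}. We also do not know whether Theorem~\ref{th:det} survives when player $1$ has uncountably many actions, since our proof needs the reference measure $\QQ$.

\end{document}
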